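# Hebbian over-growth and pruning attains the optimal synapse efficiency of one-pass learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mimura, Kimoto and Okada found that Hebbian learning followed by deletion of weak synapses has synapse efficiency $(4/\pi)|\log c|$ at small connecting rate $c$. We prove that this law, constant included, is the exact optimum over all rules in which a neuron sees each pattern once and has memory subquadratic in its final number of synapses. We determine the optimum at every retrieval overlap. The bound also shows that over-growth is necessary: without it, synapses of bounded precision reach only $O(\log|\log c|)$, however they are rewired. Replay breaks the law. Two presentations beat every one-pass rule at every overlap, and finitely many raise the constant above $4/\pi$.

## I. Introduction

This paper asks how efficiently any learning rule can use the synapses that survive pruning, and whether the preceding over-growth is needed.

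The question has mainly been studied for the Hebb rule. Sompolinsky treated dilution and nonlinear synapses as synaptic noise [1]. Chechik et al. optimized the function applied to each Hebbian weight and showed that weak synapses should be deleted [2]. Mimura, Kimoto and Okada then applied a self-consistent signal-to-noise analysis [3]. They found that the capacity per synapse tends to $2/\pi$ under random deletion, but diverges as $(4/\pi)|\log c|$ under systematic deletion. These analyses do not cover error-driven updates, interactions among synapses, or rewiring during learning.

Other work lies on either side of the question. Logarithmic gains from pruning also occur with delayed synapses and sparse codes [4]. Replica calculations treat optimally selected synapses when all patterns are available at once [5]. Memory lower bounds are known, up to constant or logarithmic factors, for detecting planted sparse signals in a stream [6] and for finding an exact linear separator [7]. Information bounds also limit pruning before training [8]. We know of no earlier sharp bound for storing random patterns in one pass with a pruned neuron.

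Our main result, Theorem 1, is such a bound. It extends the law of Ref. [3] from one rule to an entire class of rules, and it identifies the resource that appears inside the logarithm. Theorem 2 proves that the rule of Ref. [3] attains the bound, and Theorem 3 gives rules that exceed it by replay.

We consider unbiased patterns, for which the constant $4/\pi$ was derived. Retrieval is measured by the one-step overlap map, as is customary for strongly diluted networks [9]. We make no claim about long-time dynamics.

## II. Model

### A. Network and retrieval

There are $N+1$ neurons and $p$ independent uniform patterns $\xi^\mu\in\{\pm1\}^{N+1}$. Each neuron finally keeps at most $k=cN$ synapses, with arbitrary real weights and no self-coupling. The synapse efficiency is $S_{\rm eff}=p/k$.

It suffices to study neuron $0$. Let $w\in\mathbb R^N$ be its weight vector, normalized to $|w|=1$, and put $x^\mu_j=\xi_0^\mu\xi_j^\mu$. The $x_j^\mu$ are independent uniform signs, independent of the $\xi_0^\mu$.

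A cue of overlap $m\in(0,1]$ is made by flipping each component of a pattern independently with probability $(1-m)/2$. This turns $x^\mu$ into a vector $y^\mu$. The neuron outputs the sign of its local field plus Gaussian noise of standard deviation $\varepsilon>0$, which is fixed but arbitrarily small. The mean overlap after one step is

$$
m'=\frac1p\sum_{\mu=1}^p \mathbb E\,F\!\left(\frac{\langle w,y^\mu\rangle}{\varepsilon}\right),\qquad F(z)=\operatorname{erf}(z/\sqrt2).\tag{1}
$$

A sequence of rules *retrieves at overlap $m$* if $\liminf m'>m$ for some $\varepsilon>0$.

### B. One-pass rules

A *one-pass rule with $M$ bits* has a state that takes at most $2^M$ values. When $\xi^\mu$ is presented, the new state is an arbitrary function of the old state, of $\mu$, of the whole pattern $\xi^\mu$, and of a random seed. The final state and the seed determine $w$. Computation is unrestricted, and the neuron sees all $N$ inputs whether or not it is connected to them. Different neurons do not share their memories.

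Write $\ell=|\log c|$, with natural logarithms throughout. We consider any sequence of parameters such that

$$
\ell\to\infty,\qquad k\ell\le M\le k^2/\ell,\tag{2}
$$

and we define

$$
\Lambda=\min\{\ell,\ \log(M\ell^2/k)\}.\tag{3}
$$

The lower limit on $M$ is the order needed to list the surviving synapses. Some upper limit is necessary, since a neuron that records all patterns can replay them internally.

The setting of Ref. [3] has $M=O(N\log N)$ and $M\ge N$, with $N\to\infty$ before $c\to0$. It satisfies Eq. (2), with $\Lambda=|\log c|$.

### C. Gated Hebbian rules

Fix $q_1,\dots,q_R>0$ with sum $1$. Fix gates $u_1,\dots,u_R$, each a step function with finitely many steps whose values are integer multiples of one positive number. With independent standard normal variables $Z_r$, define

$$
H_0=0,\qquad H_r=H_{r-1}+q_ru_r(H_{r-1})+\sqrt{q_r}\,Z_r .\tag{4}
$$

Put $e_r=\mathbb E\,u_r(H_{r-1})^2$, assumed positive, and $\mathcal C=\frac12\sum_r q_re_r$.

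The neuron divides $K\le N$ candidate synapses into $R$ equal groups and sees the patterns $R$ times. In pass $r$, each synapse of group $r$ accumulates

$$
T_j=\sum_\mu u_r(h^\mu_{r-1})\,x_j^\mu ,\tag{5}
$$

where $h^\mu_{r-1}$ is the field that $x^\mu$ produces through the synapses retained in earlier passes. The $k_r=\lfloor kq_re_r/2\mathcal C\rfloor$ synapses with largest $|T_j|$ survive, with ties broken at random. They receive weights $\sqrt{q_r/k_r}\,\operatorname{sgn}T_j$.

This rule uses $O(K\log p)$ bits. For $R=1$ and $K=N$ it is the clipped Hebb rule of Refs. [2,3], with the deletion threshold set by rank. Building a field in stages has precedents in perceptron algorithms and sparse regression codes [10].

## III. Results

### A. The limit of one-pass learning

**Theorem 1.** *Assume Eq. (2), and let $\theta>0$ satisfy $\limsup 2k\Lambda/p\le\theta^2$. For every sequence of one-pass rules with $M$ bits, every $m\in(0,1]$ and every $\varepsilon>0$,*

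$$
\limsup m'\le F(m\theta).\tag{6}
$$

The proof splits the field of a pattern into three parts.

1. One part is fixed before the pattern arrives. It is symmetrically distributed and cannot help on average (Appendix C).
2. One part is decided by later patterns. Limited memory forces it to be Gaussian noise (Appendix A).
3. The remaining part is a shift made while the pattern is being learned. Its mean square is limited by the information in the choice of synapses (Appendix B).

If $m<1$ and $\max_j|w_j|\to0$ in probability, Eq. (6) also holds for noiseless neurons. Indeed, the central limit theorem for the cue gives the conditional output $F\big(m\langle w,x^\mu\rangle/\sqrt{1-m^2+\varepsilon^2}\big)+o(1)$, and this expression is continuous at $\varepsilon=0$ uniformly in the field.

### B. Systematic deletion attains the limit

**Theorem 2.** *Let $k\to\infty$, $L=\log(K/k)\to\infty$ and $kL/p\to\mathcal C$. The gated rule satisfies*

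$$
m'\to\mathbb E\,F\!\left(\frac{mH_R}{\sqrt{1-m^2+\varepsilon^2}}\right).\tag{7}
$$

The proof is in Appendix D. For $R=1$ and $u_1=\theta$, the limit is $F(m\theta/\sqrt{1+\varepsilon^2})$, which meets Eq. (6) as $\varepsilon\to0$. Its fixed-point equation $m=F(m\theta)$ is the small-$c$ form of the order-parameter equation of Ref. [3]. Solving $F(m\theta)>m$ for the load gives the following.

**Corollary.** *Assume Eq. (2) and $M\ge N\lceil\log_2(2p+1)\rceil$. The largest synapse efficiency at which a one-pass rule retrieves at overlap $m\in(0,1)$ is*

$$
S_{\rm eff}(m)=(1+o(1))\left(\frac{m}{\operatorname{erf}^{-1}m}\right)^{2}|\log c| .\tag{8}
$$

*The clipped Hebb rule attains it. The supremum of the coefficient over $m$ is $4/\pi$.*

The coefficient tends to zero as $m\to1$. Hence no one-pass rule combines a vanishing error rate with an efficiency of order $|\log c|$.

### C. Replay exceeds the limit

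**Theorem 3.** *Consider the regime of Theorem 2.*

*(a) For every $\theta>0$ and $m\in(0,1]$, there is a two-pass rule with $2kL/p\to\theta^2$ and $\lim m'>F(m\theta)$ for all small $\varepsilon$.*

*(b) For every $S<1/\log2$, there is a rule with a fixed finite number of passes that retrieves at some overlap with $S_{\rm eff}\ge SL$.*

The proof is in Appendix D. The rule in (a) simply skips, during its second pass, the patterns that already have a large field. In (b), note that $1/\log2\approx1.443$, whereas $4/\pi\approx1.273$. With $K=N$, both rules need the same order of memory as the Hebb rule. The single presentation is therefore what fixes the constant $4/\pi$.

## IV. Synapse efficiency under limited over-growth

Suppose that a neuron holds at most $K\ge k$ synapses at any time, and that its state consists of their addresses and $\gamma\ge1$ bits for each. It may delete and create synapses after every pattern. Then $M\le K[\gamma+\log_2(eN/K)]\le3K\gamma\ell$ for large $\ell$. Within the range of Eq. (2), Theorem 1 shows that retrieval at any overlap requires

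$$
S_{\rm eff}\le\left(\frac4\pi+o(1)\right)\left[\log\frac{K\gamma}{k}+3\log|\log c|+O(1)\right].\tag{9}
$$

Without over-growth, $K=O(k)$. If $\gamma$ is bounded, or polynomial in $|\log c|$, the efficiency is then $O(\log|\log c|)$. At this precision, an efficiency $S|\log c|$ requires an over-growth factor $K/k\ge c^{-\pi S/4+o(1)}$. Rewiring cannot replace over-growth.

The leading term of Eq. (9) is sharp when $\log(K/k)\gg\log\log N$. In that range the Hebb rule on $K$ fixed candidates, with $\gamma=O(\log p)$, attains it by Theorem 2.

**Table I.** Asymptotes of the synapse efficiency. The first two rows are from Ref. [3].

| Learning rule | Synapse efficiency |
|---|---|
| Hebb rule, random deletion | $2/\pi$ |
| Hebb rule, clipped synapses | $(4/\pi)\lvert\log c\rvert$ |
| Best of all one-pass rules | $(4/\pi)\lvert\log c\rvert$ |
| Any one-pass rule without over-growth, bounded precision | $O(\log\lvert\log c\rvert)$ |
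| Finitely many passes | at least $S\lvert\log c\rvert$, for any $S<1/\log 2$ |

## V. Conclusion

The logarithmic divergence found in Ref. [3] is the exact limit of one-pass learning with subquadratic memory. The Hebb rule with deletion of weak synapses reaches this limit at every overlap. The logarithm measures the resources held before pruning, and replay improves the coefficient. The exact optimum for a given number $R\ge2$ of passes, and the optimum for biased patterns, are not determined here.

## Appendix A: Decomposition of the local field

Equation (2) gives $\ell^2\le k$, $\log N=o(k)$ and $\Lambda\to\infty$. The load assumption then gives $k=o(p)$.

Let $B=\lceil\ell\rceil$. Fix the seed, the signs $\xi_0^\mu$ and the first $p\bmod B$ patterns at their most favorable values. Since $B=o(p)$, we may thus assume a deterministic rule with $p=Bn$. Divide the data $X$ into consecutive blocks $X_1,\dots,X_B$ of $n$ patterns, and let $s_b$ be the state after block $b$.

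The symbol $\bar{\mathbb E}$ includes an average over a uniformly chosen $\mu$, whose block is denoted by $b$. We often omit the index $\mu$.

### 1. An auxiliary observation

Following the localization method of Ref. [11], introduce

$$
Y=\sqrt t\,w+\Gamma ,
$$

where $\Gamma$ is an independent standard Gaussian vector and $t\in[k,2k]$. The learning rule does not see $Y$. Define

$$
\mathcal F_b=\sigma(Y,X_1,\dots,X_b),\qquad \hat w_b=\mathbb E[w|\mathcal F_b],\qquad \Sigma_b=\operatorname{Cov}(w|\mathcal F_b),
$$

$$
\Delta_b=\hat w_b-\hat w_{b-1},\quad v_b=w-\hat w_b,\quad \sigma_b^2=1-|\hat w_b|^2,\quad \kappa_b^2=\sigma_b^2+\varepsilon^2 .
$$

Given $s_b$, the first $b$ blocks are independent of $(w,Y)$. The conditional law of $w$ given $\mathcal F_b$ therefore depends only on $(s_b,Y)$. This is where the single pass is used.

Orthogonality of martingale increments and the capacity bound for the Gaussian channel give

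$$
\sum_b\mathbb E|\Delta_b|^2\le1,\qquad I(X;Y)\le t/2\le k.\tag{A1}
$$

We also have $v_b=-(\Gamma-\mathbb E[\Gamma|\mathcal F_b])/\sqrt t$. Hence, for any vector $a$ determined by $X_1,\dots,X_b$ and the cue noise,

$$
\mathbb E\langle v_b,a\rangle^2\le\frac{\mathbb E|a|^2}{k},\qquad \mathbb E\|v_b\|_\infty\le2\sqrt{\frac{2\log 2N}{k}}\to0.\tag{A2}
$$

For the Gaussian channel, $\frac{d}{dt}\mathbb E\operatorname{tr}\Sigma_b=-\mathbb E\operatorname{tr}\Sigma_b^2$ [11]. Since $0\le\operatorname{tr}\Sigma_b\le1$, integration over $[k,2k]$ lets us fix $t$ such that

$$
\bar{\mathbb E}\operatorname{tr}\Sigma_b^2\le1/k.\tag{A3}
$$

### 2. The undetermined part is Gaussian

**Lemma 1.** *Define $h=\langle\hat w_{b-1},y\rangle/\kappa_{b-1}$ and $u=\langle\Delta_b,x\rangle/\kappa_{b-1}$. Then*

$$
m'=\bar{\mathbb E}\,F(h+mu)+o(1).\tag{A4}
$$

*Proof.* Write $v=v_b$, $\sigma=\sigma_b$ and $d_j=\mathbb E[y_j|s_b,y_1,\dots,y_{j-1}]$. The chain rule and Pinsker's inequality give $\mathbb E|d|^2\le2I(y;s_b)$. The cues in a block are independent, so their informations about $s_b$ sum to at most $M$. Thus

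$$
\bar{\mathbb E}|d|^2\le 2M/n=O(k^2/p)=o(k).
$$

Apply Eq. (A2) to $d$ and to each of its coordinates. This gives

$$
\bar{\mathbb E}\langle v,d\rangle^2\to0,\qquad \bar{\mathbb E}\sum_jv_j^2d_j^2\to0.\tag{A5}
$$

We now use the two-copy argument for Gaussian projections [12]. Let $v'$ be a copy of $v$ such that $v,v',y$ are independent given $(s_b,Y)$. Fix $\tau\in\mathbb R$, and let $a$ be either $\tau v$ or $\tau(v-v')$.

Given $(s_b,Y,v,v')$, the variables $y_j-d_j$ are bounded martingale differences with conditional variances $1-d_j^2$. The conditional expectation of $e^{ia_j(y_j-d_j)}$ at step $j$ is therefore

$$
e^{-a_j^2/2}+O(a_j^2d_j^2+|a_j|^3).
$$

Telescope over $j$ and use Eqs. (A2) and (A5). The result is

$$
\bar{\mathbb E}\left|\mathbb E[e^{i\langle a,y\rangle}|s_b,Y,v,v']-e^{-|a|^2/2}\right|\to0.\tag{A6}
$$

Next, $|v|^2=\sigma^2-2\langle v,\hat w_b\rangle$. By Eq. (A3),

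$$
\bar{\mathbb E}\langle v,\hat w_b\rangle^2\le k^{-1/2},\qquad \bar{\mathbb E}\langle v,v'\rangle^2\le k^{-1}.
$$

Thus $|v|^2-\sigma^2$ and $|v-v'|^2-2\sigma^2$ tend to zero in probability.

Put $\varphi(\tau)=\mathbb E[e^{i\tau\langle v,y\rangle}|s_b,Y,y]$. Expanding the square and applying Eq. (A6) to both choices of $a$ gives

$$
\bar{\mathbb E}\,|\varphi(\tau)-e^{-\tau^2\sigma^2/2}|^2\to0 .
$$

Also $\bar{\mathbb E}|\varphi(\tau)-e^{-\tau^2\sigma^2/2}|=O(|\tau|)$, because $\bar{\mathbb E}\langle v,y\rangle^2$ is bounded by the martingale property and Eq. (A5). We may therefore use dominated convergence in the representation

$$
F(z/\varepsilon)=\frac2\pi\int_0^\infty\sin(\tau z)\,e^{-\varepsilon^2\tau^2/2}\,\frac{d\tau}{\tau}.
$$

It gives $m'=\bar{\mathbb E}F(\langle\hat w_b,y\rangle/\kappa_b)+o(1)$.

Finally, the cue noise is independent of $\mathcal F_b$, so

$$
\bar{\mathbb E}\langle\Delta_b,y-mx\rangle^2\le\bar{\mathbb E}|\Delta_b|^2\le1/B .
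$$

Moreover, $|\kappa_b^2-\kappa_{b-1}^2|\le2|\Delta_b|$. The function $F(z/\kappa)$ is Lipschitz in $(z,\kappa)$ for $\kappa\ge\varepsilon$, and Eq. (A4) follows. ∎

## Appendix B: The cost of shifting the field

**Lemma 2.** *For each $\mu$ in block $b$, let $\psi^\mu$ be $\mathcal F_b$-measurable, with values in a fixed finite set of reals. Then*

$$
\bar{\mathbb E}\,\psi u\le\tfrac12\bar{\mathbb E}\,\psi^2+k\Lambda/p+o(1).\tag{B1}
$$

*Proof.* Constants below depend only on $\varepsilon$ and the finite set.

**Step 1: reduction to a martingale.** Let $\mathcal G_b$ be generated by $\mathcal F_{b-1}$ and the $\psi^\mu$ of block $b$. Starting from $\mathcal G_b$, reveal the entries of $X_b$ one at a time. Let $d_j^\mu$ now denote the conditional mean of $x_j^\mu$ just before it is revealed.

The $\psi^\mu$ of a block have entropy $O(n)$. Pinsker's inequality and Eq. (A1) therefore give

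$$
\sum_\mu\mathbb E|d^\mu|^2\le2\sum_bI(X_b;\mathcal G_b)\le2I(X;Y)+O(p)=O(p).
$$

By Cauchy–Schwarz, $\sum_\mu\mathbb E|\Delta_b||d^\mu|=O(\sqrt{np})=o(p)$. Define

$$
G_b=\sum_{\mu\in b}\frac{\psi^\mu}{\kappa_{b-1}}(x^\mu-d^\mu),\qquad V_b=\sum_{\mu\in b}\frac{(\psi^\mu)^2}{\kappa_{b-1}^2}\le Cn .
$$

Since $G_b$ is $\mathcal F_b$-measurable,

$$
p\,\bar{\mathbb E}\psi u=\sum_b\mathbb E\langle w-\hat w_{b-1},G_b\rangle+o(p).\tag{B2}
$$

We have $\mathbb E[G_b|\mathcal G_b]=0$. For every $\mathcal G_b$-measurable vector $a$, Hoeffding's lemma gives

$$
\mathbb E\big[\exp\big(\langle a,G_b\rangle-V_b|a|^2/2\big)\,\big|\,\mathcal G_b\big]\le1.\tag{B3}
$$

**Step 2: only a short list of inputs matters.** Put $g_b=\mathbb E[G_b|\mathcal G_b,s_b]$. If a value of $s_b$ has probability $\rho$ given $\mathcal G_b$, then Eq. (B3) and Jensen's inequality give $|g_b|^2\le2V_b\log(1/\rho)$ on that value. Equation (B3) also makes each coordinate of $g_b$ sub-Gaussian. Consequently,

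$$
\mathbb E|g_b|^2\le2CnM,\qquad \mathbb E\exp\big(g_{b,j}^2/4Cn\big)\le\sqrt2.\tag{B4}
$$

Let $A_0$ be empty. Form $A_b$ by adding to $A_{b-1}$ the $\min\{N,BM\}$ indices with largest $|g_{b,j}|$. Then $A_b$ is $\mathcal F_b$-measurable, and

$$
|A_B|\le D:=\min\{N,B^2M\},\qquad \log(D/k)\le\Lambda+o(1).
$$

Consider the coordinates outside $A_{b-1}$ in term $b$ of Eq. (B2). The part containing $\hat w_{b-1}$ has mean zero. In the other part we may replace $G_b$ by $g_b$, because $\mathbb E[w|\mathcal F_b]$ depends only on $(s_b,Y)$. These coordinates thus contribute $\sum_b\mathbb E\sum_{j\notin A_{b-1}}w_jg_{b,j}$.

For $j\notin A_b$ we have $|g_{b,j}|\le|g_b|/\sqrt{BM}$. Since $\|w\|_1\le\sqrt k$, such indices contribute at most

$$
B\sqrt k\,\sqrt{2Cn/B}=O(\sqrt{kp}).
$$

Each index belongs to $A_b\setminus A_{b-1}$ for at most one $b$. Let $E$ be a set of $k$ indices containing the support of $w$. The newly added indices contribute at most $\mathbb E\big(\sum_{j\in E}\max_bg_{b,j}^2\big)^{1/2}$. By Jensen's inequality and Eq. (B4),

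$$
\mathbb E\sum_{j\in E}\max_bg_{b,j}^2\le4Cnk\;\mathbb E\log\Big(\frac1k\sum_{j,b}e^{g_{b,j}^2/4Cn}\Big)\le4Cnk\log\frac{\sqrt2NB}{k}=O(kp),
$$

where we used $B\ge\ell$. Both contributions are $o(p)$.

**Step 3: the choice within the list.** Label the elements of $A_B$ by $1,2,\dots$ in order of entry, breaking ties by index. For $\omega\in\mathbb R^D$, define $a_b(\omega)\in\mathbb R^N$ as follows. Its coordinate $j$ is $\omega_{\text{label}(j)}-\hat w_{b-1,j}$ if $j\in A_{b-1}$, and zero otherwise. For fixed $\omega$, this vector is $\mathcal F_{b-1}$-measurable. By Eq. (B3),

$$
W(\omega)=\sum_b\Big[\langle a_b(\omega),G_b\rangle-\tfrac12V_b|a_b(\omega)|^2\Big]
$$

satisfies $\mathbb Ee^{W(\omega)}\le1$.

Let $\omega^*$ be the restriction of $w$ to $A_B$, written in these labels and padded with zeros. We bound $W(\omega^*)$ by the method of mixtures [13]. Let the prior $P$ choose $k$ labels uniformly and give them independent $\mathcal N(0,1/k)$ values. Let $Q$ add independent $\mathcal N(0,1/p)$ noise to $\omega^*$ on a set of $k$ labels containing its support. Then

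$$
\operatorname{KL}(Q\|P)\le\log\binom Dk+\frac k2\log\frac pk+\frac k2=k\Lambda+o(p).
$$

The function $W$ is quadratic, and its Hessian is diagonal with entries of size at most $Cp$. Hence $W(\omega^*)\le\int W\,dQ+Ck/2$. The variational inequality for relative entropy gives

$$
\int W\,dQ\le\operatorname{KL}(Q\|P)+\log\int e^W dP .
$$

The last term has nonpositive expectation, so $\mathbb EW(\omega^*)\le k\Lambda+o(p)$.

Combining this with Eq. (B2) and Step 2, we obtain

$$
p\,\bar{\mathbb E}\psi u\le k\Lambda+\tfrac12\sum_b\mathbb E\,V_b|w-\hat w_{b-1}|^2+o(p).
$$

Finally,

$$
\mathbb E\big[|w-\hat w_{b-1}|^2\,\big|\,\mathcal F_b\big]=\sigma_b^2+|\Delta_b|^2\le\kappa_{b-1}^2+4|\Delta_b| .
$$

By Eq. (A1), $\sum_b\mathbb EV_b|\Delta_b|\le Cn\sqrt B=o(p)$. Since $\sum_b\mathbb EV_b\kappa_{b-1}^2=p\,\bar{\mathbb E}\psi^2$, Eq. (B1) follows. ∎

## Appendix C: Proof of Theorem 1

Set $\lambda=mF'(m\theta)/\theta$ and

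$$
U(h)=\sup_{z\in\mathbb R}\big[F(h+mz)-\lambda z^2/2\big]\in[-1,1].
$$

Among intervals of a given length, the centered one has the largest Gaussian measure. Therefore $F(z_1)+F(z_2)\le2F\big((z_1+z_2)/2\big)$ when $z_1+z_2\ge0$. The left side is negative otherwise. Using also the convexity of $z^2$,

$$
\frac{U(h)+U(-h)}2\le\max_{z\ge0}\Big[F(mz)-\frac{\lambda z^2}2\Big]=F(m\theta)-\frac{\lambda\theta^2}2.\tag{C1}
$$

The equality holds because the bracket is concave on $z\ge0$ and stationary at $\theta$.

The chain rule and Eq. (A1) give

$$
\sum_\mu I(y^\mu;\mathcal F_{b-1})\le\sum_\mu I(x^\mu;Y,x^1,\dots,x^{\mu-1})=I(X;Y)=o(p).
$$

By Pinsker's inequality, replacing $y$ by a uniform vector independent of $\mathcal F_{b-1}$ changes $\bar{\mathbb E}U(h)$ by $o(1)$. After this replacement $h$ is symmetric, so

$$
\bar{\mathbb E}\,U(h)\le F(m\theta)-\lambda\theta^2/2+o(1).\tag{C2}
$$

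Fix $\eta>0$ and a multiple $u_0>0$ of $\eta$ with $\lambda u_0^2\ge4$. Obtain $\psi$ by clipping $u$ to $[0,u_0]$ and rounding down to a multiple of $\eta$. Then $\psi u\ge\psi^2$, and Lemma 2 gives

$$
\bar{\mathbb E}\,\psi^2\le\theta^2+o(1).\tag{C3}
$$

We also have the pointwise bound

$$
F(h+mu)\le U(h)+\lambda\psi^2/2+\eta.\tag{C4}
$$

For $u\le u_0$ it follows from $u\le\psi+\eta$ and $0\le F'\le1$. For $u>u_0$ the right side exceeds $1$.

Inserting Eqs. (C2)–(C4) into Lemma 1 gives $m'\le F(m\theta)+\eta+o(1)$. Since $\eta$ is arbitrary, the theorem follows. ∎

## Appendix D: Gated rules

### 1. Proof of Theorem 2

We show by induction on $r$ that, for independent uniform indices $\mu$ and $\nu$, the pair $(h_r^\mu,h_r^\nu)$ converges in law to two independent copies of $H_r$. In particular, the empirical law of the fields converges in probability. The case $r=0$ is trivial.

Condition on the inputs of the earlier groups, and put $u^\mu=u_r(h_{r-1}^\mu)$. The induction hypothesis gives $|u|^2/p\to e_r$ in probability. This uses that $H_{r-1}$ has a density for $r>1$, while $h_0^\mu=0$. The columns $(x_j^\mu)_{\mu\le p}$ of group $r$ are still independent and uniform.

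Break ties with independent continuous variables, and condition further on the score of the best discarded column. Let $\rho$ be the probability that a fresh column outranks it. This is the $(k_r+1)$-th smallest of $\lfloor K/R\rfloor$ uniform variables, so $\log(1/\rho)=L+O(1)$ with high probability.

The retained columns, multiplied by $\operatorname{sgn}T_j$, are now independent with a common law $Q$. Its density relative to the uniform law is at most $2/\rho$, so its relative entropy is at most $L+O(1)$.

For sums of independent, uniformly bounded, centered variables with variance of order $p$, the probability of exceeding $z$ standard deviations is $e^{-(1+o(1))z^2/2}$ when $1\ll z\ll\sqrt p$ [14]. Since $L=o(p)$, every retained column has $|T_j|\ge(1-o(1))\sqrt{2L}\,|u|$.

Let $\beta\in\mathbb R^p$ be the mean of $Q$. The last bound and Pinsker's inequality give

$$
\langle u,\beta\rangle\ge(1-o(1))\sqrt{2L}\,|u|,\qquad |\beta|^2\le2L+O(1).
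$$

Thus $|\beta-\sqrt{2L}\,u/|u||^2=o(L)$. The conditional mean of $h_r^\mu-h_{r-1}^\mu$ is therefore

$$
\sqrt{q_rk_r}\,\beta^\mu=\sqrt{\frac{2q_rk_rL}{pe_r}}\;u^\mu+o(1)=q_ru^\mu+o(1),
$$

with the errors measured in mean square over $\mu$.

By superadditivity of relative entropy, a random pair of distinct coordinates of $Q$ has mean relative entropy $O(L/p)\to0$. Its covariance matrix thus tends to the identity. The bivariate central limit theorem for the $k_r$ retained columns gives the step in Eq. (4) and completes the induction.

Finally, $|w|=1$ and $\max_j|w_j|\to0$. Given the patterns and weights, $\langle w,y^\mu\rangle-mh_R^\mu$ is asymptotically $\mathcal N(0,1-m^2)$. Equation (7) follows. ∎

For $R=1$, the same proof applies to a fixed threshold that is passed with probability $(1+o(1))k/K$. With $K=N$, this is the symmetric network of Ref. [3].

### 2. Proof of Theorem 3

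By continuity of Eq. (7), it suffices to prove the strict inequalities with $\varepsilon=0$. If $m=1$, we first average over $Z_R$.

**(a)** Take $q_1=q_2=1/2$ and $u_1=\theta$. For a large $h_*$, put

$$
\eta=\mathbb P(H_1>h_*),\qquad u_2(h)=\frac{\theta}{\sqrt{1-\eta}}\,\mathbf 1\{h\le h_*\}.
$$

Then $\mathcal C=\theta^2/2$. Given $H_1=h$ and a gate value $z$, the mean output is

$$
F\!\left(\frac{m(h+z/2)}{\sqrt{1-m^2/2}}\right).
$$

The constant gate $z=\theta$ would give the average $F(m\theta)$.

On $H_1\le h_*$, our gate exceeds $\theta$ by at least $\theta\eta/2$. The event $|H_1|\le1$ alone therefore yields a gain of at least $c_0\eta$, with $c_0>0$ independent of large $h_*$. The loss on $H_1>h_*$ is at most $\eta[1-F(mh_*)]=o(\eta)$. The net gain is positive for large $h_*$.

**(b)** Choose $z_0>0$ so small that $-\log\mathbb P(Z>z_0)<1/S$, where $Z$ is standard normal. The law of $Z$ conditioned on $Z>z_0$ then has relative entropy below $1/S$. If $H_R$ had this law, Eq. (7) would be at least $F(mz_0/\sqrt{1-m^2})$. This exceeds $m$ for $m$ close to $1$. Fix such an $m<1$.

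Both strict inequalities survive when the density of this law relative to the Gaussian is replaced by a suitable approximation $f$. We take $f$ smooth, positive, and constant on each side of a bounded interval, with $\mathbb Ef(Z)=1$.

We use Föllmer's drift [15], which has also been applied to online perceptron problems [16]. For

$$
u(t,h)=\partial_h\log\mathbb Ef(h+\sqrt{1-t}\,Z),
$$

Brownian motion started at $0$ with drift $u$ has, at time $1$, density $f$ relative to the Gaussian. Its cost $\frac12\int_0^1\mathbb Eu^2\,dt$ equals $\mathbb Ef(Z)\log f(Z)$.

Here $u$ is bounded and Lipschitz, and it vanishes as $|h|\to\infty$. Its Euler scheme is Eq. (4) with $q_r=1/R$, and the terminal law and the cost converge as $R\to\infty$. Fix a large $R$, and approximate each gate uniformly by a step function with nonzero rational values. The resulting rule has $\mathcal C<1/S$, and its limit in Eq. (7) exceeds $m$. Its efficiency is $(1+o(1))L/\mathcal C>SL$. ∎
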